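\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\mes}{\mathbf m}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\E}{\mathbf E}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\Prob}{\mathrm{Prob}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Tracy--Widom fluctuations in tensor products]{Tracy--Widom fluctuations in tensor products of representations of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

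\begin{document}

\begin{abstract}
We study a random irreducible component of a tensor product of $d\ge2$ irreducible representations of $U(N)$ whose highest weights grow linearly in $N$. We prove that the largest coordinates of its highest weight converge to the Airy point process whenever the right edge of the limit shape is regular. Two factors are enough, and their limit shapes are otherwise arbitrary. For restrictions of the product to smaller unitary groups we obtain the Airy line ensemble. The proof rests on a last passage formula, which shows that the Airy limit survives multiplication of Schur generating functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $V_\al$ be the irreducible representation of $U(N)$ with highest weight $\al=(\al_1\ge\dots\ge\al_N)$. Fix $d\ge2$, write $V_{\al^1}\otimes\dots\otimes V_{\al^d}=\bigoplus_\la c_\la V_\la$, and define a random highest weight by
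\begin{equation}\label{eq:measure}
\Prob(\la)=\frac{c_\la\dim V_\la}{\dim V_{\al^1}\cdots\dim V_{\al^d}}.
\end{equation}
For $d=2$ the $c_\la$ are the Littlewood--Richardson coefficients. We let $N\to\infty$, with the coordinates of each $\al^j$ of order $N$.

Bufetov and Gorin proved a Law of Large Numbers \cite{BG1} and a Central Limit Theorem \cite{BG2} for sums over all coordinates of $\la$. This article is about the individual coordinates $\la_1,\la_2,\dots$. The measure \eqref{eq:measure} is a discrete counterpart of the spectrum of a sum of independent random matrices, so one expects fluctuations of size $N^{1/3}$ governed by the GUE Tracy--Widom law. No determinantal structure is known for \eqref{eq:measure} in general. To our knowledge the prediction has remained open for the product of two general representations.

Theorem \ref{th:main} proves it for every $d\ge2$, with explicit centering and scale. Its main hypothesis is that a certain convex function attains its minimum inside its domain, which means that the edge is of square root type and that there are no outliers. For instance, if $\delta=(N-1,\dots,1,0)$, then for a random component of $V_\delta\otimes V_\delta$
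\begin{equation}\label{eq:example}
\frac{\la_1-(\sqrt2+\frac12)N}{2^{-7/6}N^{1/3}}
\end{equation}
converges to the Tracy--Widom distribution. We treat the extreme edges only. Edges of interior gaps and of densely packed regions are not considered.

\subsection{Previous work on the subject}

\begin{itemize}
\item The global behavior of \eqref{eq:measure} was studied in \cite{Bi}, \cite{BG1}, \cite{BG2}, \cite{CNS}.

\item The Airy limit is classical for random partitions which form determinantal processes, see \cite{BDJ}, \cite{BOO}, \cite{J}. This covers special tensor products, such as products of symmetric powers of independent geometric degrees. For that model convergence to the Airy line ensemble is proved in \cite{DNV}.

\item Restrictions of \emph{one} irreducible representation are determinantal by a theorem of Petrov \cite{P}. Their edge limits were found in \cite{P} and by Duse and Metcalfe \cite{DM}.

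\item The closest result is due to Ahn \cite{A}. He lifts Schur generating functions to supersymmetric functions and obtains the Airy point process for tensor products and for sums of matrices. His analysis has to control the lifted function along a whole closed contour, and this imposes extra hypotheses on the input. For tensor products they are met when the factors are repeated sufficiently many times. We need no hypothesis of this kind.

\item For the sum of two unitarily invariant Hermitian matrices, the Tracy--Widom limit was proved by Ji and Park \cite{JP} for a class of limiting densities with power-law edges. Their proof works with resolvents and Dyson Brownian motion.
\end{itemize}

\subsection{The method}

We use the language of \cite{BG2}. A random highest weight is encoded by its Schur generating function. Tensor product becomes multiplication, restriction becomes the substitution of $1$'s for variables, and expectations are extracted by operators whose eigenfunctions are the Schur functions. In \cite{BG2} the eigenvalues of these operators are power sums. We take arbitrary multiplicative functionals instead, and in this way rederive the known correlation kernel for the restrictions of one factor.

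We do not apply the operators to the product. We use the fact that the edge of a product can be read off from the restrictions of its factors. If $X(k)$ and $X'(k)$ are the first coordinates of independent random components of the restrictions of $V_{\al^1}$ and $V_{\al^2}$ to $U(k)$, coupled consistently in $k$, then
\begin{equation}\label{eq:intro-max}
\la_1\stackrel{d}{=}\max_{1\le k\le N}\bigl[X(k)+X'(N+1-k)\bigr].
\end{equation}
A similar formula holds for $\la_1+\dots+\la_m$. We show that the maximum depends only on a window of about $N^{2/3}$ values of $k$. In this window each factor can be exchanged for one whose generating function is a product of functions of one variable. Those generating functions form a family which is closed under multiplication and whose edge limit is known.

Several ingredients are borrowed. Formula \eqref{eq:intro-max} follows from classical theorems of Greene and Sch\"utzenberger. Building a sum of random matrices from two independent minor processes by a max-plus rule is an idea used by Narayanan, Sheffield and Tao \cite{NST}, see also \cite{N}. Lemma \ref{lem:local} belongs to the circle of RSK isometries of \cite{NY}, \cite{DOV}, and the limit of \eqref{eq:intro-max} is the composition law of the directed landscape \cite{DOV}, \cite{DZ}. The resampling arguments of Section \ref{sec:gibbs} follow \cite{CH} and \cite{DNV}.

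\subsection{Organization of the article}

Section \ref{sec:main} states the results and Section \ref{sec:appl} checks their hypothesis in examples. Sections \ref{sec:kernel} and \ref{sec:one} deal with one factor. Section \ref{sec:gibbs} upgrades finite-dimensional convergence to uniform estimates. Section \ref{sec:product} contains the formula for products, and Section \ref{sec:proofs} completes the proofs.

\subsection{Notation}

We write $\GT_N$ for the set of signatures $\la_1\ge\dots\ge\la_N$ with integer coordinates, and $s_\la$ for the Schur function. The symbols $O_P$ and $o_P$ denote bounds in probability. Closed contours are positively oriented.

The Airy line ensemble $\A_1>\A_2>\cdots$ is the stationary collection of continuous random curves of \cite{PS}, \cite{CH}. The points $\A_i(0)$ form the Airy point process, and $\A_1(0)$ has the GUE Tracy--Widom law. At finitely many times $s$, the points $\A_i(s)-s^2$ form a determinantal process with kernel
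\begin{equation}\label{eq:airy}
\mathbb K(s,\eta;s',\eta')=-\mathbf 1_{s<s'}\frac{e^{-\frac{(\eta'-\eta)^2}{4(s'-s)}}}{\sqrt{4\pi(s'-s)}}
+\frac1{(2\pi\ii)^2}\iint\frac{e^{w^3/3+s'w^2-\eta'w}}{e^{z^3/3+sz^2-\eta z}}\frac{dz\,dw}{w-z}.
\end{equation}
Here $w$ runs upwards along $1+\mathbb R_+e^{\pm\pi\ii/3}$ and $z$ runs upwards along $-1+\mathbb R_+e^{\pm2\pi\ii/3}$.

\section{Main results}\label{sec:main}

\subsection{Preliminaries and Law of Large Numbers}

The \emph{Schur generating function} of a random $\la\in\GT_N$ is
$$
S(u_1,\dots,u_N)=\E\,\frac{s_\la(u_1,\dots,u_N)}{s_\la(1^N)}.
$$
It determines the law of $\la$. For \eqref{eq:measure} it equals $\prod_j s_{\al^j}(u_1,\dots,u_N)/s_{\al^j}(1^N)$.

Put $m[\la]=\frac1N\sum_{i=1}^N\delta_{(\la_i+N-i)/N}$. Following \cite{BG1}, call a sequence $\al(N)\in\GT_N$ \emph{regular} if $\al_i(N)/N$ is uniformly bounded and $\frac1N\sum_i|\al_i(N)/N-h(i/N)|\to0$ for some piecewise continuous $h$. Then $m[\al(N)]$ converges weakly to a compactly supported measure with density at most $1$. We call such a measure \emph{degenerate} if it is uniform on an interval of length $1$.

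For a compactly supported probability measure $\mes$ let $G_\mes(z)=\int(z-t)^{-1}d\mes(t)$. Define $\om_\mes(p)>\max\operatorname{supp}\mes$, $R_\mes(p)$ and $\tau_\mes(p)$ by
\begin{equation}\label{eq:R}
G_\mes(\om_\mes(p))=\log(1+1/p),\qquad R_\mes(p)=\om_\mes(p)-1-p,\qquad \tau_\mes(p)=-R_\mes'(p).
\end{equation}
These functions are real-analytic on an open half-line of positive $p$, which is $(0,\infty)$ when $\mes=m[\la]$. The function $R_\mes$ is the quantized $R$-transform of \cite{BG1} in a different variable. It is analytic in $1/p$ near $p=\infty$, so $\tau_\mes(\infty)=0$.

\begin{lemma}\label{lem:convex}
If $\mes$ is non-degenerate and has density at most $1$, then $0<\tau_\mes<1$ and $R''_\mes>0$.
\end{lemma}

The proof is in Section \ref{sec:action}. We also use the following result.

\begin{theorem}[\cite{BG1}]\label{th:LLN}
Let $\al^j(N)$, $1\le j\le d$, be regular, with $m[\al^j(N)]\to\mes^j$. If $\la$ has law \eqref{eq:measure}, then $m[\la]$ converges weakly, in probability, to a deterministic measure $\mes$, and $R_\mes(p)=\sum_jR_{\mes^j}(p)$ for large $p$.
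\end{theorem}

\subsection{Main result: edge limit for one level}\label{sec:onelevel}

From now on $\al^j=\al^j(N)$ are regular sequences with non-degenerate limits $\mes^j$. Set
$$
e_j=1+\limsup_{N\to\infty}\frac{\al^j_1(N)}N,\qquad
p_*=\max_{1\le j\le d}\frac1{\exp G_{\mes^j}(e_j+0)-1}\ \ge0 .
$$
Thus $\om_{\mes^j}(p)>e_j$ for all $j$ whenever $p>p_*$. Write $\tau_j=\tau_{\mes^j}$ and $R^j_N=R_{m[\al^j(N)]}$, and for $p>p_*$ define
$$
\Lambda(p)=p+\sum_{j=1}^dR_{\mes^j}(p),\qquad \Lambda_N(p)=p+\sum_{j=1}^dR^j_N(p).
$$
By Lemma \ref{lem:convex}, $\Lambda$ is strictly convex, and $\Lambda'=1-\sum_j\tau_j$ tends to $1$ at infinity.

\begin{theorem}\label{th:main}
Let $d\ge2$, and assume that $\Lambda$ attains its minimum at a point $p>p_*$. Let $E_N$ be the minimum of $\Lambda_N$ over a fixed closed interval in $(p_*,\infty)$ with $p$ in its interior, and put
$$
\sigma=\Bigl(\tfrac12\,p^2(1+p)^2\Lambda''(p)\Bigr)^{1/3}.
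$$
If $\la$ has law \eqref{eq:measure}, then for every $m$
$$
\left(\frac{\la_i-NE_N}{\sigma N^{1/3}}\right)_{i=1}^m\longrightarrow\bigl(\A_i(0)\bigr)_{i=1}^m\quad\text{in distribution.}
$$
\end{theorem}

\begin{remark}
The hypothesis is equivalent to $\sum_j\tau_j(p_*+0)>1$. Some hypothesis is needed. If $d=2$, the first $m_j$ coordinates of $\al^j$ are equal, and $m_1+m_2>N$, then \eqref{eq:intro-max} gives $\la_1=\al^1_1+\al^2_1$ surely. Passing to dual representations gives the corresponding theorem for the smallest coordinates.
\end{remark}

\subsection{General setting for several levels}

The \emph{array} of a random $\la\in\GT_N$ is the collection of integers $X_i(k)$, $1\le i\le k\le N$, defined as follows. We set $X_i(N)=\la_i$, and given $\la$ the other entries are uniformly distributed subject to
\begin{equation}\label{eq:interlace}
X_{i+1}(k+1)\le X_i(k)\le X_i(k+1).
\end{equation}
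We call $X(k)=(X_1(k),\dots,X_k(k))$ the $k$th \emph{level}. It is the highest weight of a random component of the restriction to $U(k)$. By the branching rule its generating function is $S(u_1,\dots,u_k,1^{N-k})$. The array is determined in law by $S$, so we also speak of the array of $S$.

\begin{definition}\label{def:airy}
A \emph{profile at $p>0$} is a sequence of functions $R_N$ on a closed interval $J\subset(0,\infty)$ with $p$ in its interior, which converges in $C^2(J)$ to a function $R$ with $R''>0$. We associate with it
\begin{gather*}
\tau=-R'(p),\qquad v=p(1+p),\qquad \chi=\bigl(\tfrac12v^2R''(p)N\bigr)^{1/3},\qquad\theta=2\chi^2/v,\\
\EE_N(k)=\min_{y\in J}\bigl(NR_N(y)+ky\bigr).
\end{gather*}
Suppose that $0<\tau<1$. A sequence of arrays \emph{has an Airy limit at $p$ with profile $R_N$} if, for all integers $k_N$ with $k_N/N\to\tau$,
$$
\chi^{-1}\bigl(X_i(k)-\EE_N(k)\bigr)\Big|_{k=k_N+\lfloor s\theta\rfloor}\longrightarrow\A_i(s)
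$$
in the sense of finite-dimensional distributions in $(i,s)$.
\end{definition}

It is often convenient to center by a tangent line. Let $p_N\to p$ and $k_N=-NR_N'(p_N)+O(1)$, and put $L_N(k)=NR_N(p_N)+kp_N$. Taylor expansion gives $\EE_N(k)=L_N(k)-s^2\chi+o(\chi)$ at $k=k_N+\lfloor s\theta\rfloor$. The convergence in Definition \ref{def:airy} is therefore equivalent to
\begin{equation}\label{eq:tangent}
\xi_i(s):=\chi^{-1}\bigl(X_i(k)-L_N(k)\bigr)\Big|_{k=k_N+\lfloor s\theta\rfloor}\longrightarrow\A_i(s)-s^2 .
\end{equation}

\subsection{Main result: edge limit for several levels}

The next theorem is the core of the article. It makes no assumption on the form of the generating functions. We take signatures to be nonnegative, which costs nothing in Theorem \ref{th:main}: adding the same multiple of $N$ to all coordinates of $\al^j$ shifts $\la$ and $NE_N$ equally.

\begin{theorem}\label{th:mult}
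Let $S^1_N$ and $S^2_N$ be generating functions of random nonnegative signatures in $\GT_N$. Suppose that their arrays have Airy limits at the same point $p$, with profiles $R_N^{(1)}$, $R_N^{(2)}$ and parameters $\tau^{(1)}$, $\tau^{(2)}$. Let $X$ be the array of $S_N^1S_N^2$, and let $\EE_N$, $\chi$ correspond to the profile $R_N^{(1)}+R_N^{(2)}$. If $K=K_N\le N$ and $K/N\to\tau^{(1)}+\tau^{(2)}$, then for every $m$
$$
\left(\frac{X_i(K)-\EE_N(K)}{\chi}\right)_{i=1}^m\longrightarrow\bigl(\A_i(0)\bigr)_{i=1}^m\quad\text{in distribution.}
$$
\end{theorem}

For restrictions of tensor products we get the whole line ensemble.

\begin{theorem}\label{th:levels}
In the setting of Section \ref{sec:onelevel}, let $d\ge1$, $p>p_*$ and $\sum_{j\le d}\tau_j(p)<1$. Then the array of \eqref{eq:measure} has an Airy limit at $p$ with profile $R_N^1+\dots+R_N^d$.
\end{theorem}

\section{Applications}\label{sec:appl}

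In this section we assume that $e_j=\max\operatorname{supp}\mes^j$ for every $j$.

\subsection{Limit shapes with an unsaturated edge}

\begin{proposition}
Suppose that for some $c>0$ and every $j$ the density of $\mes^j$ at $t\in(e_j-c,e_j)$ lies between $c(e_j-t)$ and $1-c$. Then the hypothesis of Theorem \ref{th:main} holds for every $d\ge2$.
\end{proposition}

\begin{proof}
Fix $j$ and omit it from the notation. The inverse function of $\om_\mes$ is $\Pi=1/(e^G-1)$. It is concave by Lemma \ref{lem:convex}, and $\tau=1-1/\Pi'$. If $G(e+0)<\infty$, then $\Pi'(e+0)=\infty$, because the lower bound on the density gives $G'(e+0)=-\infty$. If $G(e+0)=\infty$, then $\Pi(e+0)=0$. The upper bound on the density gives $\exp G(z)=O((z-e)^{c-1})$, so again $\Pi'(e+0)=\infty$. Thus $\tau_j\to1$ at the left end of its domain. Apply this to an index $j$ that realizes the maximum in the definition of $p_*$. The other $\tau_i$ are positive and decreasing, so $\sum_i\tau_i(p_*+0)>1$.
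\end{proof}

Nothing is required of $\mes^j$ away from $e_j$. In particular its support may be disconnected.

\subsection{Signatures with finitely many distinct coordinates}

Suppose that $\mes^j$ has density $1$ on disjoint intervals $[l_1,r_1],\dots,[l_b,r_b]$, ordered from left to right, with $b\ge2$, and density $0$ elsewhere. Then $e^{G(z)}=\prod_i\frac{z-l_i}{z-r_i}$, which gives
$$
1-\tau_j(0+)=C_j:=(r_b-l_b)\prod_{i<b}\frac{r_b-l_i}{r_b-r_i}.
$$
If all factors are of this type, then $p_*=0$, and Theorem \ref{th:main} applies exactly when $\sum_jC_j<d-1$.

\subsection{The square of the staircase}

Let $d=2$ and $\al^1=\al^2=\delta$. Then $\mes^j$ is uniform on $[0,2]$, and
$$
R_{\mes^j}(p)=\frac{1+p}{1+2p},\qquad\Lambda(p)=p+1+\frac1{1+2p}.
$$
At the minimum $1+2p=\sqrt2$, $\Lambda=\sqrt2+\frac12$, $\Lambda''=2\sqrt2$ and $p(1+p)=\frac14$. Also $E_N=\Lambda(p)+O(1/N)$. This gives \eqref{eq:example}.

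\section{Formula for correlation functions}\label{sec:kernel}

Let $\la\in\GT_N$ be deterministic, $a_i=\la_i+N-i$ and $P(z)=\prod_i(z-a_i)$. Place particles at the points $(k,X_i(k)+N-i)$, $1\le i\le k<N$. We write $n=N-k$, $n'=N-k'$ and
$$
B_{k,x}(z)=\frac1{n!}\prod_{j=1}^n(z-x+j).
$$
The kernel below is due to Petrov \cite{P}. We derive it by applying operators to the generating function, in the manner of \cite[Section 4]{BG2}.

\begin{proposition}\label{prop:kernel}
The particles form a determinantal process with kernel
\begin{multline}\label{eq:kernel}
\mathcal K(k,x;k',x')=-\mathbf 1_{k<k'}\mathbf 1_{x\le x'}\binom{x'-x+k'-k-1}{k'-k-1}\\
+\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{n}{(z-x+n)(w-x')}\,\frac{B_{k,x}(z)P(w)}{B_{k',x'}(w)P(z)}\,\frac{dz\,dw}{w-z}.
\end{multline}
The $z$-contour encloses all $a_i\ge x$ and no $a_i\le x-n$. The $w$-contour encloses the $z$-contour and the segment $[x'-n',x']$. With the same contours, taken for $(k',x')=(k,x)$, the expected number of particles of level $k$ in $[x,\infty)$ is
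\begin{equation}\label{eq:count}
\mathcal N(k,x)=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{B_{k,x}(z)P(w)}{B_{k,x}(w)P(z)}\,\frac{dz\,dw}{(w-z)^2}.
\end{equation}
\end{proposition}

\begin{proof}
The statement is translation invariant, so we may assume that the $a_i$ and the positions $y=x-n$ under consideration are nonnegative. For a finitely supported function $f$ on $\mathbb Z$, let $f(u\partial_u)$ multiply $u^y$ by $f(y)$. With $W_k=\prod_{i<j\le k}(u_i-u_j)$, put
$$
\mathcal D^{(k)}_f=W_k^{-1}\prod_{i=1}^k\bigl(1+f(u_i\partial_{u_i})\bigr)\,W_k .
$$
For $\mu\in\GT_k$, the function $s_\mu$ is an eigenfunction with eigenvalue $\prod_i(1+f(\mu_i+k-i))$. Let $\mathfrak p$ set the last variable to $1$. The branching rule gives
\begin{equation}\label{eq:operators}
\E\prod_{k<N}\prod_{i\le k}\bigl(1+f_k(X_i(k)+k-i)\bigr)=\mathfrak p\,\mathcal D^{(1)}_{f_1}\,\mathfrak p\cdots\mathfrak p\,\mathcal D^{(N-1)}_{f_{N-1}}\,\mathfrak p\,S .
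\end{equation}
Here $S$ is a constant multiple of $\det[u_j^{a_i}]/W_N$. Each $\mathcal D$ applies $1+f$ to the columns that still contain a variable. Each $\mathfrak p$ freezes one column at $u=1$. After we subtract that column from the other variable columns, it acts on them by $\phi:h(u)\mapsto\frac{h(u)-h(1)}{u-1}$. Put $A_N=1$ and $A_k=(1+f_k(u\partial_u))\phi A_{k+1}$. Then \eqref{eq:operators} equals
$$
\det\bigl[(A_ju^{a_i})(1)\bigr]_{j,i=1}^N\big/\det M,\qquad M_{ji}=(\phi^{N-j}u^{a_i})(1)=\binom{a_i}{N-j}.
$$

In the basis of monomials $\phi^n(y,a)=\mathbf 1_{0\le y<a}\binom{a-y-1}{n-1}$. Define matrices
\begin{gather*}
\Phi(k,y;k',y')=\mathbf 1_{k<k'}\,\phi^{k'-k}(y,y'),\qquad\Psi(k,y;i)=\phi^{N-k}(y,a_i),\\
\Xi(j;k,y)=\mathbf 1_{j\le k}\binom y{k-j},
\end{gather*}
and let $f$ be the diagonal matrix with entries $f_k(y)$. Expanding the factors $1+f_k$ shows that the matrix in the numerator is $M+\Xi f(1-\Phi f)^{-1}\Psi$. Since $\Phi$ is strictly triangular, $\det(1-\Phi f)=1$, and \eqref{eq:operators} equals
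$$
\det\bigl(1+(\Psi M^{-1}\Xi-\Phi)f\bigr).
$$
So the kernel is $\Psi M^{-1}\Xi-\Phi$.

The polynomial $\ell_i(y)=\sum_j(M^{-1})_{ij}\binom y{N-j}$ has degree less than $N$ and satisfies $\ell_i(a_l)=\delta_{il}$. Hence $\ell_i(y)=P(y)/((y-a_i)P'(a_i))$. The entry $(M^{-1}\Xi)(i;k',y')$ is the $n'$th forward difference of $\ell_i$ at $y'$, that is,
$$
\frac{n'!}{2\pi\ii}\oint\frac{\ell_i(w)\,dw}{(w-y')(w-y'-1)\cdots(w-y'-n')}.
$$
Multiply by $\Psi(k,y;i)$, write the sum over $i$ as a sum of residues at $z=a_i$, and put $x=y+n$, $x'=y'+n'$. This gives \eqref{eq:kernel}. The integrand has no poles at $z=x-1,\dots,x-n+1$, which explains the freedom in the $z$-contour.

Finally,
$$
\frac{B_{k,x}(z)}{B_{k,x}(w)}-\frac{B_{k,x+1}(z)}{B_{k,x+1}(w)}=\frac{B_{k,x}(z)}{B_{k,x}(w)}\cdot\frac{n(w-z)}{(z-x+n)(w-x)}.
$$
So the integral in \eqref{eq:count} satisfies $\mathcal N(k,x)-\mathcal N(k,x+1)=\mathcal K(k,x;k,x)$. It vanishes for $x>a_1$, and summation over $x$ proves \eqref{eq:count}.
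\end{proof}

\section{Asymptotics for one factor}\label{sec:one}

\subsection{The action and its contours}\label{sec:action}

Let $\mes$ be a non-degenerate compactly supported probability measure with density at most $1$, and let $p$ lie in the domain of $\om_\mes$. Put
$$
\om=\om_\mes(p),\qquad\nu=\om_\mes'(p)=1-\tau_\mes(p)>0,\qquad b=\om-\nu p,\qquad I=[b-\nu,b].
$$
Define the signed measure $\mathfrak s=\mes-\mathbf 1_I\,dt$ and the action $F(z)=\int\log(z-t)\,d\mathfrak s(t)$. Since $\mathfrak s$ has bounded density, $\Re F$ is continuous on $\mathbb C$.

Let $g(p)=\log(1+1/p)$, so that $g'(p)=-1/v$ with $v=p(1+p)$. Let $\Pi$ be the inverse of $\om_\mes$. Near $\om$ we have $F'(z)=g(\Pi(z))-g((z-b)/\nu)$, and therefore
\begin{equation}\label{eq:critical}
F'(\om)=F''(\om)=0,\qquad F'''(\om)=\frac{R''_\mes(p)}{v\nu^3}.
\end{equation}

Put $r(z)=(z-b)(z-b+\nu)/(z-\om)^2$. As a function of $t$, the quotient $\frac{r(z)-r(t)}{z-t}$ is a linear combination of $(t-\om)^{-1}$ and $(t-\om)^{-2}$. By \eqref{eq:critical} its integral against $\mathfrak s$ vanishes. Hence
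\begin{equation}\label{eq:positive}
r(z)F'(z)=\int\frac{d\varrho(t)}{z-t},\qquad\varrho=r\,\mathfrak s.
\end{equation}
Both $r$ and $\mathfrak s$ are nonpositive on $I$ and nonnegative off $I$, so $\varrho$ is a \emph{positive} measure. It is nonzero because $\mes$ is non-degenerate.

\begin{proof}[Proof of Lemma \ref{lem:convex}]
Letting $z\to\infty$ in \eqref{eq:positive} gives $\tau_\mes(p)=1-\nu=\varrho(\mathbb R)>0$, and $\tau_\mes(p)<1$ because $\nu>0$. The support of $\varrho$ lies to the left of $\om$. Letting $z\to\om$ therefore gives $F'''(\om)>0$, and \eqref{eq:critical} gives $R_\mes''(p)>0$.
\end{proof}

\begin{lemma}\label{lem:contours}
There are piecewise smooth simple closed contours $\Gamma_z$ and $\Gamma_w$, symmetric about the real axis and meeting only at $\om$, with the following properties.
\begin{enumerate}
\item Near $\om$ they consist of segments in the directions $\pm2\pi/3$ and $\pm\pi/3$, respectively.
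\item Each has one other real point, where it crosses the axis transversally. For $\Gamma_z$ this point is in the interior of $I$, and for $\Gamma_w$ it is to the left of $I$.
\item $\Re F>F(\om)$ on $\Gamma_z\setminus\{\om\}$ and $\Re F<F(\om)$ on $\Gamma_w\setminus\{\om\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider
$$
U(z)=\Re\int_\om^z\frac{d\zeta}{r(\zeta)}=\Re z+c_1\log|z-b|-c_2\log|z-b+\nu|+c_3,\qquad c_1,c_2>0.
$$
On the real line $U$ increases from $-\infty$ to $+\infty$ on each side of $I$, and decreases from $+\infty$ to $-\infty$ on $I$. Its real zeros are thus $\om$, a point $t_2$ inside $I$, and a point $t_1$ to the left of $I$.

In the upper half-plane $U$ is harmonic and has no critical points. One arc of $\{U=0\}$ leaves each of $t_1,t_2$, vertically. Exactly one arc goes to infinity, because $U(z)=\Re z+O(\log|z|)$ and $\partial U/\partial\Re z\to1$. Three arcs leave $\om$, in the directions $\pi/6$, $\pi/2$ and $5\pi/6$. By the maximum principle none of them returns to $\om$. They do not cross, so they end at $\infty$, $t_1$ and $t_2$, in this order.

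Orient the arcs away from $\om$. Along each of them $dz/r(z)$ is purely imaginary and nonzero. Its behavior near $\om$ shows that it lies in $\ii\mathbb R_+$ on the arc to $t_2$ and in $-\ii\mathbb R_+$ on the arc to $t_1$. The right-hand side of \eqref{eq:positive} has negative imaginary part in the upper half-plane. Hence $\Re F$ strictly increases along the arc to $t_2$ and strictly decreases along the arc to $t_1$.

Near $\om$ the function $F-F(\om)$ is the cube of a conformal coordinate, and $F'''(\om)>0$. So the increasing arc starts inside the sector of $\{\Re F>F(\om)\}$ between the directions $\pi/2$ and $5\pi/6$. The decreasing arc starts inside the sector of $\{\Re F<F(\om)\}$ between $\pi/6$ and $\pi/2$. Within these sectors, replace the initial pieces by segments in the directions $2\pi/3$ and $\pi/3$, followed by connecting arcs. Reflection in the real axis completes the contours.
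\end{proof}

\subsection{Airy limit}

Results of the following type are in \cite{P} and \cite{DM}. We include a proof in order to have the exact centering and control of the top particles.

\begin{proposition}\label{prop:one}
Let $\la(N)\in\GT_N$ be deterministic, with $\la_i(N)/N$ uniformly bounded and $m[\la(N)]\to\mes$ weakly, where $\mes$ is non-degenerate. Suppose that $\om_\mes(p)>1+\limsup\la_1(N)/N$. Then the array of $\la(N)$ has an Airy limit at $p$ with profile $R_N=R_{m[\la(N)]}$.
\end{proposition}

\begin{proof}
We have $G_{m[\la(N)]}\to G_\mes$ uniformly in a complex neighborhood of $\om$. So $R_N$ converges near $p$ with all derivatives, and it is a profile by Lemma \ref{lem:convex}. Given $k_N$, define $p_N\to p$ by $k_N=-NR_N'(p_N)$. Put
$$
n_0=N-k_N,\qquad\Omega=N\om_{m[\la(N)]}(p_N),\qquad\kappa=vn_0/\chi\asymp N^{2/3}.
$$
We take $k=k_N+t$ with $t=\lfloor s\theta\rfloor$, and
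$$
x=L_N(k)+N+\eta\chi=\Omega-np_N+\eta\chi,
$$
where $s$ is fixed and $\eta$ is bounded. We define $(k',x')$ from $(s',\eta')$ in the same way.

\emph{Near $\Omega$.} Let $F_{k,x}=\log(P/B_{k,x})$ and $z=\Omega+h$ with $|h|\le\eps N$. Let $\Pi_N$ be the inverse of $\om_{m[\la(N)]}$. Then
\begin{align*}
F_{k,x}'(z)&=g\bigl(\Pi_N(z/N)\bigr)-g\Bigl(p_N+\frac{h-\eta\chi}{n}\Bigr)+O(1/N),\\
\Pi_N(z/N)&=p_N+\frac h{n_0}-\frac{NR_N''(p_N)h^2}{2n_0^3}\bigl(1+O(|h|/N)\bigr).
\end{align*}
Put $h=\kappa\zeta$. Use $g'(p)=-1/v$, $\frac1n-\frac1{n_0}=\frac t{nn_0}$ and the definitions of $\chi$ and $\theta$, and integrate in $\zeta$. This gives
\begin{equation}\label{eq:localexp}
F_{k,x}(z)-F_{k,x}(\Omega)=\frac{\zeta^3}3+s\zeta^2-\eta\zeta+\bigl(o(1)+O(|h|/N)\bigr)(1+|\zeta|^3).
\end{equation}

\emph{Away from $\Omega$.} In \eqref{eq:kernel} and \eqref{eq:count} take the contours $N\Gamma_z$ and $N\Gamma_w$, translated so that their vertices are at $\Omega-\kappa$ and $\Omega+\kappa$. Move their left crossings by $O(1)$ to half-integers. These contours are admissible for large $N$, because $x/N\to b$, $n/N\to\nu$ and $\limsup a_1/N<\om$.

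The zeros of $P$ are distinct integers, and the contours stay a fixed distance away from them. So the zeros within distance $\eps' N$ of a point $z$ of a contour contribute $O(\eps'\log(1/\eps'))+o(1)$ to $\frac1N\sum_i\log|(z-a_i)/N|$. The same holds for $B_{k,x}$. Weak convergence therefore gives, uniformly on the contours,
$$
\tfrac1N\Re\bigl(F_{k,x}(z)-F_{k,x}(\Omega)\bigr)=\Re F(z/N)-F(\om)+o(1).
$$
Divide the integral in \eqref{eq:kernel} by $B_{k,x}(\Omega)/B_{k',x'}(\Omega)$. By Lemma \ref{lem:contours}, the part where $z$ or $w$ is farther than $\eps N$ from $\Omega$ is exponentially small. For small $\eps$, \eqref{eq:localexp} gives dominated convergence on the remaining part.

\emph{The limit.} Let $q=p_N/(1+p_N)$. Since $\Omega-x=np_N+O(N^{1/3})$, Stirling's formula gives
$$
\frac{B_{k,x}(\Omega)}{B_{k',x'}(\Omega)}=(1+o(1))\,(1-q)^{k-k'}q^{x-x'}.
$$
Also $\kappa n/((z-x+n)(w-x'))=(1+o(1))/\chi$ for bounded $\zeta$. Conjugate the kernel by multiplying it by $(1-q)^{k'-k}q^{x'-x}$. Then $\chi$ times its second term converges to the double integral in \eqref{eq:airy}. The binomial coefficient in the first term becomes the probability that a sum of $k'-k$ independent geometric variables of mean $p_N$ equals $x'-x$. This sum has variance $(2+o(1))(s'-s)\chi^2$, so the local limit theorem gives the first term of \eqref{eq:airy}.

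The convergence is uniform for bounded $\eta,\eta'$. Hence the rescaled point processes on finitely many levels converge vaguely to the process with kernel $\mathbb K$. The same estimates applied to \eqref{eq:count} give
$$
\mathcal N(k,x)\longrightarrow\int_\eta^\infty\mathbb K(s,\eta';s,\eta')\,d\eta',
$$
and this tends to $0$ as $\eta\to\infty$. So no particles escape to $+\infty$, and the top particles converge jointly. This is \eqref{eq:tangent}.
\end{proof}

\section{Technical lemmas}\label{sec:gibbs}

\subsection{Resampling}

A \emph{free bridge} from $(k_1,y_1)$ to $(k_2,y_2)$ is a uniformly random weakly increasing integer path $Y$ with these endpoints. Let $c(k)$ be the chord, $l=k_2-k_1$, and suppose that $0\le y_2-y_1\le Cl$. The variable $Y(k_1+j)-y_1$ is binomial with $y_2-y_1$ trials and a $\mathrm{Beta}(j,l-j)$ success probability. Hence its fourth central moment is $O(l^2)$, and
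\begin{equation}\label{eq:var}
\E Y(k)=c(k),\qquad\operatorname{Var}Y(k)\le C'\min(k-k_1,k_2-k).
\end{equation}
The process $(Y(k)-c(k))/(k_2-k)$ is a martingale. Doob's inequality on the first half of the interval, together with time reversal, gives
\begin{equation}\label{eq:doob}
\Prob\bigl(\max|Y-c|>h\bigr)\le C'l^2/h^4 .
\end{equation}

\begin{lemma}\label{lem:resample}
Let $X$ be an array and $i\le k_1<k_2\le N$. Condition on all entries except $X_i(k)$, $k_1<k<k_2$. Let $y_1\le y_2$ be integers with $y_1\le X_i(k_1)$ and $y_2\le X_i(k_2)$. Then the path $X_i$ stochastically dominates the free bridge from $(k_1,y_1)$ to $(k_2,y_2)$ conditioned on $Y(k)\le X_{i-1}(k-1)$ for $k_1<k<k_2$. For $i=1$ there is no conditioning.

In particular, if $y_2-y_1\le Cl$ and $X_{i-1}(k-1)\ge c(k)+h$ for these $k$, then the conditional probability of $\min(X_i-c)<-h$ is at most $2C'l^2/h^4$.
\end{lemma}

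\begin{proof}
The conditioned bridge and the path $X_i$ are uniform on finite sets of paths $\mathcal P_1$ and $\mathcal P_2$. By \eqref{eq:interlace}, the pointwise minimum of a path in $\mathcal P_1$ and a path in $\mathcal P_2$ lies in $\mathcal P_1$, and their maximum lies in $\mathcal P_2$. For subsets of a distributive lattice one has $|A||B|\le|A\wedge B||A\vee B|$, see \cite{AD}. For an increasing event $H$ this gives $|\mathcal P_1\cap H||\mathcal P_2|\le|\mathcal P_1||\mathcal P_2\cap H|$, which is the domination. The last claim follows from \eqref{eq:doob}.
\end{proof}

\subsection{Uniform convergence and localization}

\begin{proposition}\label{prop:uniform}
Suppose that a sequence of arrays has an Airy limit at $p$, and use the notation of \eqref{eq:tangent}.

\emph{(a)} For every $m$, the convergence of $(\xi_1,\dots,\xi_m)$ holds in distribution for the topology of uniform convergence on compact sets.

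\emph{(b)} For every $\beta>0$,
$$
\lim_{T\to\infty}\limsup_{N\to\infty}\Prob\Bigl(\exists k\in[1,N]:\ |k-k_N|\ge T\theta,\ X_1(k)\ge L_N(k)-\beta\chi\Bigr)=0.
$$
Consequently $\max_{1\le k\le N}\bigl(X_1(k)-L_N(k)\bigr)=O_P(N^{1/3})$.
\end{proposition}

\begin{proof}
We describe endpoints of bridges by their rescaled heights. All chords below have slope tending to $p$ in the original coordinates, and rounding changes rescaled heights by $o(1)$.

(a) We prove tightness of $\xi_i$ on $[-T,T]$ by induction on $i$, with $\xi_0=+\infty$. Take $\eps,\gamma>0$, and put $s_j=j\gamma$ and $u_j=\xi_i(s_{j-1})$ for $|s_j|\le T+1$. Consider the events
$$
A_j=\bigl\{\xi_{i-1}\ge u_j+10\eps\text{ on }[s_{j-2},s_{j+1}]\bigr\},\qquad B_j=\bigl\{|\xi_i(s_j)-u_j|\le\eps\bigr\}.
$$
The limiting curves are continuous and strictly ordered, and $\xi_{i-1}$ converges uniformly. So the probability that all these events hold tends to $1$ when we let first $N\to\infty$, then $\gamma\to0$, then $\eps\to0$.

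Apply Lemma \ref{lem:resample} on $[s_{j-1},s_j]$, with both endpoints at height $u_j-\eps$ and with $h=\eps\chi$. It gives
$$
\Prob\Bigl(A_j\cap B_j\cap\bigl\{\min_{[s_{j-1},s_j]}\xi_i<u_j-3\eps\bigr\}\Bigr)\le C\gamma^2\eps^{-4}.
$$
Next, let $k^*$ be the last level in the interval corresponding to $(s_j,s_{j+1}]$ at which $\xi_i\ge u_j+8\eps$, if there is one. The event $A_j\cap\{k^*=k\}$ does not depend on the values of $X_i$ strictly between time $s_{j-1}$ and level $k$. On this event apply Lemma \ref{lem:resample} to that interval, with endpoints at heights $u_j$ and $u_j+8\eps$ and with $h=\eps\chi$. At $s_j$ the chord has height at least $u_j+4\eps-o(1)$. So $B_j$ has conditional probability at most $C\gamma^2\eps^{-4}$. Summing over $k$,
$$
\Prob\Bigl(A_j\cap B_j\cap\bigl\{\max_{(s_j,s_{j+1}]}\xi_i\ge u_j+8\eps\bigr\}\Bigr)\le C\gamma^2\eps^{-4}.
$$
There are $O(1/\gamma)$ indices $j$, so the total error tends to $0$ with $\gamma$. Outside the exceptional events, $\xi_i$ oscillates by at most $20\eps$ on each grid interval. This proves tightness.

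(b) We treat $k>k_N$; the other side is symmetric. Let $k^*$ be the last level with $X_1(k)\ge L_N(k)-\beta\chi$. For $k\ge k_N+T\theta$, the event $\{k^*=k,\ \xi_1(0)\ge-\beta\}$ does not depend on $X_1$ strictly between $k_N$ and $k$. On this event $X_1$ dominates a free bridge with both endpoints at height $-\beta$. By \eqref{eq:var} and Chebyshev's inequality, $\xi_1(T)\ge-\beta-C\sqrt T$ with conditional probability at least $1/2$, where $C$ does not depend on $T\ge1$ or on $\beta$. Hence
\begin{multline*}
\limsup_{N\to\infty}\Prob(k^*\ge k_N+T\theta)\\ \le\Prob\bigl(\A_1(0)\le-\beta\bigr)+2\,\Prob\bigl(\A_1(T)\ge T^2-\beta-C\sqrt T\bigr).
\end{multline*}
By stationarity the last term tends to $0$ as $T\to\infty$. The event in (b) increases with $\beta$, so we may then let $\beta\to\infty$. The final claim follows from (a) and (b).
\end{proof}

\section{Formula for the top coordinates of a product}\label{sec:product}

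Identify the levels $1,\dots,K$ of a nonnegative array with a semistandard tableau in the letters $1,\dots,K$, so that $X_r(k)$ is the number of letters $\le k$ in row $r$. This also defines $X_r(k)=0$ for $k<r$. Let $\mathsf w$ be the word obtained by reading the rows from left to right, starting with the bottom row.

For $m\le K$ and $\jj\in\{1,\dots,K\}^m$, let $\mathcal G_m(\jj)$ be the largest total length of $m$ disjoint weakly increasing subsequences of $\mathsf w$, the $a$th of which uses only letters $\le j_a$. Such a subsequence meets each column at most once. Therefore
\begin{equation}\label{eq:Gbounds}
\mathcal G_m(\jj)\le\sum_{a=1}^mX_1(j_a),\qquad\mathcal G_m(j,\dots,j)=\sum_{a=1}^mX_a(j).
\end{equation}

\begin{proposition}\label{prop:max}
Let $X^1$ and $X^2$ be independent nonnegative arrays of $S^1$ and $S^2$, and let $X$ be the array of $S^1S^2$. For every $K\le N$, jointly in $m\le K$,
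\begin{equation}\label{eq:max}
X_1(K)+\dots+X_m(K)\stackrel d=\max_{\jj\in\{1,\dots,K\}^m}\bigl[\mathcal G^1_m(\jj)+\mathcal G^2_m(K+1-\jj)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Multiplication of generating functions commutes with setting variables to $1$. So $X(K)$ is a random component of $V_{X^1(K)}\otimes V_{X^2(K)}$, and we may condition on these two signatures. The two tableaux are then independent and uniform of their shapes.

Let $\mathsf w^*$ be the word $\mathsf w$ reversed, with each letter $k$ replaced by $K+1-k$. We use three classical facts, see \cite[Sections 3.1, 5.1 and Appendix A.1]{F}. First, $\mathsf w\mapsto\mathsf w^*$ induces a shape-preserving involution on tableaux. Second, the number of pairs of tableaux of shapes $\al$, $\al'$ whose concatenated words insert to a given tableau of shape $\mu$ is the multiplicity of $V_\mu$ in $V_\al\otimes V_{\al'}$. Hence the insertion shape of $\mathsf w^1(\mathsf w^2)^*$ has the law of $X(K)$. Third, by Greene's theorem the sum of the first $m$ rows of this shape is the largest total length of $m$ disjoint weakly increasing subsequences.

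A weakly increasing subsequence of $\mathsf w^1(\mathsf w^2)^*$ consists, for some $j$, of a part in $\mathsf w^1$ with letters $\le j$ and a part in $(\mathsf w^2)^*$ with letters $\ge j$. The latter corresponds to a weakly increasing subsequence of $\mathsf w^2$ with letters $\le K+1-j$. This gives \eqref{eq:max}.
\end{proof}

The next lemma says that $\mathcal G_m(\jj)$ depends only on $m$ lines and on the levels near $\jj$.

\begin{lemma}\label{lem:local}
Let $X$ and $\tilde X$ be nonnegative arrays and let $c\in\mathbb Z$, $c'\in\mathbb R$. Suppose that $|X_r(k)-\tilde X_r(k+c)-c'|\le\eps$ for $r\le m$ and $\min\jj-1\le k\le\max\jj$. Then
$$
\bigl|\mathcal G_m(\jj)-\tilde{\mathcal G}_m(\jj+c)-mc'\bigr|\le m^2\eps .
$$
\end{lemma}

\begin{proof}
We may assume that $j_1\le\dots\le j_m$. Given integers $j=e(1)\ge e(2)\ge\dots\ge e(K+1)=1$, take from each row $r$ all letters in $[e(r+1),e(r)]$. This is a weakly increasing subsequence, and every weakly increasing subsequence with letters $\le j$ is contained in one of this form. So $\mathcal G_m(\jj)$ is the largest size of a union of $m$ such sets, given by sequences $e_1,\dots,e_m$ with $e_a(1)=j_a$.

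For each $r$, sort the numbers $e_1(r),\dots,e_m(r)$ in increasing order. This preserves the inequalities and the number of intervals covering each letter in each row. After sorting, and with $e_0=0$, the size of the union is $\sum_{a,r}w_{a,r}$, where
$$
w_{a,r}=X_r(e_a(r))-X_r\bigl(\max\{e_a(r+1)-1,\ e_{a-1}(r)\}\bigr).
$$
Since $X_{r+1}(e)\le X_r(e-1)$, we have
$$
\sum_{r\ge a}w_{a,r}\le\sum_{r\ge a}\bigl[X_r(e_a(r))-X_r(e_a(r+1)-1)\bigr]\le X_a(e_a(a)).
$$
So the size of the union is at most
\begin{equation}\label{eq:W}
\sum_{a=1}^mX_a(e_a(a))+\sum_{1\le r<a\le m}w_{a,r}.
\end{equation}
This expression is itself the size of an admissible union: let the $a$th subsequence take all letters $\le e_a(a)$ of row $a$, nothing from lower rows, and its old intervals in the rows above. In this new union, replacing each $e_a(r)$, $r\le a$, by $\max(e_a(r),j_1)$ can only add letters.

Thus $\mathcal G_m(\jj)$ is the maximum of \eqref{eq:W} over integers $e_a(r)\in[j_1,j_m]$, $r\le a\le m$, which satisfy $e_a(1)=j_a$, decrease weakly in $r$ and increase weakly in $a$. This index set moves with $\jj$ under translations. Each expression \eqref{eq:W} is a signed sum of $m^2$ values $X_r(k)$ in the stated range, and the signs add up to $m$.
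\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{A solvable family}

Fix $\mu>0$. Apply the RSK correspondence to the first $k$ columns of an $M\times N$ matrix of independent geometric variables of mean $\mu$, and let $\tilde X(k)$ be the resulting shape. By the Cauchy identity, $\tilde X$ is the array of
\begin{equation}\label{eq:geom}
\tilde S_M=\prod_{i=1}^N\bigl(1-\mu(u_i-1)\bigr)^{-M}.
\end{equation}
Note that $\tilde S_M\tilde S_{M'}=\tilde S_{M+M'}$.

\begin{theorem}[\cite{DNV}]\label{th:DNV}
Let $M,k\to\infty$ with $M/k$ converging to a positive number. Put $e(k)=\mu(M+k)+2\sqrt{\mu(1+\mu)Mk}$. With derivatives evaluated at $k$, put $\tilde v=e'(1+e')$, $\tilde\chi^3=\tilde v^2/(2|e''|)$ and $\tilde\theta^3=2\tilde v/(e'')^2$. Then
$$
\tilde\chi^{-1}\bigl(\tilde X_i(k+\lfloor s\tilde\theta\rfloor)-e(k)-e'(k)s\tilde\theta\bigr)\longrightarrow\A_i(s)-s^2
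$$
in the sense of finite-dimensional distributions.
\end{theorem}

We have $e(k)=\min_{y>\mu}(N\tilde R_N(y)+ky)$, where
\begin{equation}\label{eq:geomprofile}
\tilde R_N(y)=\frac MN\Bigl(\mu+\frac{\mu(1+\mu)}{y-\mu}\Bigr).
\end{equation}
At the minimizer $y$ one has $e'=y$ and $e''=-1/(N\tilde R_N''(y))$. So if $M/N$ converges to a positive number, Theorem \ref{th:DNV} says that the array of $\tilde S_M$ has an Airy limit with profile \eqref{eq:geomprofile} at each $p>\mu$ for which $\tilde\tau=\frac12(p-\mu)\tilde R''(p)$ is less than $1$.

\subsection{Proof of Theorem \ref{th:mult}}

Define $p_N\to p$ by $K=-N(R_N^{(1)}+R_N^{(2)})'(p_N)$. For $a=1,2$ choose integers $k^a=-N(R_N^{(a)})'(p_N)+O(1)$ with $k^1+k^2=K+1$, and put $L^a(k)=NR_N^{(a)}(p_N)+kp_N$. The sum
$$
C_N=L^1(j)+L^2(K+1-j)=\EE_N(K)+O(1)
$$
does not depend on $j$. Let $Y_m$ be the right-hand side of \eqref{eq:max}. Let $Y_m^T$ be the same maximum over those $\jj$ with $|j_a-k^1|\le TN^{2/3}$ for all $a$.

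\emph{Step 1: localization.} By \eqref{eq:Gbounds}, the expression maximized in \eqref{eq:max} is at most $mC_N+\sum_aD(j_a)$, where
$$
D(j)=\bigl(X^1_1(j)-L^1(j)\bigr)+\bigl(X_1^2(K+1-j)-L^2(K+1-j)\bigr).
$$
At $\jj=(k^1,\dots,k^1)$ that expression is $mC_N+O_P(N^{1/3})$. By Proposition \ref{prop:uniform}, $\max_jD(j)=O_P(N^{1/3})$. By the same proposition, for any $\beta$ we have $D(j)\le-\beta N^{1/3}$ for all $j$ outside the window, with probability close to $1$ once $T$ is large. Hence
\begin{equation}\label{eq:window}
\lim_{T\to\infty}\limsup_{N\to\infty}\Prob(Y_m\ne Y_m^T)=0 .
\end{equation}

\emph{Step 2: choice of solvable factors.} Take $\mu\in(0,p)$ so close to $p$ that $\frac12(p-\mu)(R^{(1)}+R^{(2)})''(p)<1$. Choose $M_a=\lfloor c_aN\rfloor$ so that the profiles $\tilde R^{(a)}_N$ given by \eqref{eq:geomprofile} satisfy $(\tilde R^{(a)})''(p)=(R^{(a)})''(p)$. Let $\tilde X^1$ and $\tilde X^2$ be independent arrays of $\tilde S_{M_1}$ and $\tilde S_{M_2}$. With the \emph{same} slope $p_N$, put
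$$
\tilde k^a=\bigl\lfloor-N(\tilde R_N^{(a)})'(p_N)\bigr\rfloor,\qquad\tilde L^a(k)=N\tilde R_N^{(a)}(p_N)+kp_N,\qquad\tilde K=\tilde k^1+\tilde k^2-1 .
$$
Then $\tilde K<N$ for large $N$. Define $\tilde C_N$, $\tilde Y_m$ and $\tilde Y_m^T$ as before. Step 1 applies to these arrays too.

\emph{Step 3: comparison.} The scales $\chi$ and $\theta$ of $X^a$ and of $\tilde X^a$ coincide. So by Proposition \ref{prop:uniform}(a), their top $m$ lines have the same uniform limit. By the Skorokhod representation theorem we can couple the arrays so that, for $a=1,2$,
$$
\max_{r\le m}\ \max_{|t|\le TN^{2/3}+1}\bigl|(X^a_r-L^a)(k^a+t)-(\tilde X^a_r-\tilde L^a)(\tilde k^a+t)\bigr|=o_P(N^{1/3}).
$$
The difference $L^a(k^a+t)-\tilde L^a(\tilde k^a+t)$ does not depend on $t$. Lemma \ref{lem:local} therefore gives
\begin{equation}\label{eq:compare}
Y_i^T-iC_N=\tilde Y_i^T-i\tilde C_N+o_P(N^{1/3}),\qquad i\le m .
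\end{equation}

\emph{Step 4: identification.} By Proposition \ref{prop:max}, the $\tilde Y_i$ are distributed as the partial sums of level $\tilde K$ in the array of $\tilde S_{M_1+M_2}$. Its profile is $\tilde R^{(1)}_N+\tilde R_N^{(2)}$, which has the same scale $\chi$ as $R_N^{(1)}+R_N^{(2)}$. Theorem \ref{th:DNV} gives
$$
\chi^{-1}(\tilde Y_i-i\tilde C_N)\longrightarrow\A_1(0)+\dots+\A_i(0),\qquad\text{jointly in }i\le m.
$$
By \eqref{eq:window} for both pairs of arrays and by \eqref{eq:compare}, the variables $\chi^{-1}(Y_i-iC_N)$ have the same joint limit. Apply Proposition \ref{prop:max} once more and take differences in $i$. \qed

\subsection{Proof of Theorem \ref{th:levels}}

Adding a multiple of $N$ to each $\al^j$, we may assume that all signatures are nonnegative. We use induction on $d$, for all admissible $p$ at once. The case $d=1$ is Proposition \ref{prop:one}.

Let $d\ge2$ and let $p$ be as in the theorem. Choose $p'\in(p_*,p)$ with $\sum_j\tau_j(p')<1$. Let $X^1$ be the array of the product of the first $d-1$ factors, and let $X^2$ be an independent array of $\al^d$. Both have Airy limits at $p$ and at $p'$. Let $\la$ have law \eqref{eq:measure}, and let $X$ be its array.

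\emph{Step 1: $\la$ has no outliers.} Apply the last claim of Proposition \ref{prop:uniform} to $X^1$ and $X^2$ at $p'$. Together with \eqref{eq:max} for $m=1$ and $K=N$, it gives
$$
\la_1/N\le\Lambda(p')+o_P(1).
$$
The ratios $\la_i/N$ are bounded, since $\sum_j\al^j_N\le\la_i\le\sum_j\al^j_1$. So the limit $\mes$ of $m[\la]$ in Theorem \ref{th:LLN} is supported in $(-\infty,1+\Lambda(p')]$. The function $\Lambda$ is strictly increasing on $[p',\infty)$. The identity $G_\mes(1+\Lambda(y))=\log(1+1/y)$ holds for large $y$, and hence for all $y>p'$ by analytic continuation. Therefore $R_\mes=\sum_jR_{\mes^j}$ near $p$, the measure $\mes$ is non-degenerate, and $\om_\mes(p)>1+\Lambda(p')$.

Every subsequence has a further subsequence along which $\la$ satisfies the hypotheses of Proposition \ref{prop:one} almost surely. Thus, conditionally on $\la$ and in probability, $X$ has an Airy limit at $p$ with the \emph{random} profile $R_{m[\la]}$. Let $\EE_N^\la$ be its centering, and let $\EE_N$ be the centering for the profile $\sum_jR_N^j$. The two profiles have the same limit, so they have the same $\tau$, $\chi$ and $\theta$.

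\emph{Step 2: the two centerings agree.} Let $k_N/N\to\tau$, and put
$$
Z_N=\chi^{-1}\bigl(X_1(k_N)-\EE^\la_N(k_N)\bigr),\qquad\Delta_N=\chi^{-1}\bigl(\EE_N^\la(k_N)-\EE_N(k_N)\bigr).
$$
Let $\varphi$ be the characteristic function of $\A_1(0)$. Since $\Delta_N$ is a function of $\la$, Step 1 gives
$$
\E e^{\ii t(Z_N+\Delta_N)}=\varphi(t)\,\E e^{\ii t\Delta_N}+o(1).
$$
By Theorem \ref{th:mult}, applied to $X^1$ and $X^2$ at $p$, the left-hand side converges to $\varphi(t)$. As $\varphi\ne0$ near $0$, we get $\E e^{\ii t\Delta_N}\to1$ for all small $t$. Hence $\Delta_N\to0$ in probability.

This applies to each of the sequences $k_N+\lfloor s\theta\rfloor$. So $\EE_N^\la$ may be replaced by $\EE_N$ in the conclusion of Step 1. \qed

\subsection{Proof of Theorem \ref{th:main}}

Again we may assume that all signatures are nonnegative. At the minimum of $\Lambda$ we have $\sum_{j\le d}\tau_j(p)=1$, and every $\tau_j(p)$ is positive. By Theorem \ref{th:levels}, the array of the product of the first $d-1$ factors has an Airy limit at $p$, and so does the array of $\al^d$. Apply Theorem \ref{th:mult} to these two arrays with $K=N$. For the profile $\sum_jR_N^j$ we have $\chi=\sigma N^{1/3}$, and $\EE_N(N)=NE_N$ for large $N$. \qed

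\begin{thebibliography}{BOO}

\bibitem[AD]{AD} R.~Ahlswede, D.~E.~Daykin, An inequality for the weights of two families of sets, their unions and intersections, Z. Wahrsch. Verw. Gebiete 43 (1978).

\bibitem[A]{A} A.~Ahn, Airy point process via supersymmetric lifts, Probab. Math. Phys. 3 (2022).

\bibitem[BDJ]{BDJ} J.~Baik, P.~Deift, K.~Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, J. Amer. Math. Soc. 12 (1999).

\bibitem[Bi]{Bi} P.~Biane, Representations of unitary groups and free convolution, Publ. Res. Inst. Math. Sci. 31 (1995).

\bibitem[BOO]{BOO} A.~Borodin, A.~Okounkov, G.~Olshanski, Asymptotics of Plancherel measures for symmetric groups, J. Amer. Math. Soc. 13 (2000).

\bibitem[BG1]{BG1} A.~Bufetov, V.~Gorin, Representations of classical Lie groups and quantized free convolution, Geom. Funct. Anal. 25 (2015).

\bibitem[BG2]{BG2} A.~Bufetov, V.~Gorin, Fluctuations of particle systems determined by Schur generating functions, Adv. Math. 338 (2018).

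\bibitem[CNS]{CNS} B.~Collins, J.~Novak, P.~\'Sniady, Semiclassical asymptotics of $GL_N(\mathbb C)$ tensor products and quantum random matrices, Selecta Math. 24 (2018).

\bibitem[CH]{CH} I.~Corwin, A.~Hammond, Brownian Gibbs property for Airy line ensembles, Invent. Math. 195 (2014).

\bibitem[DNV]{DNV} D.~Dauvergne, M.~Nica, B.~Vir\'ag, Uniform convergence to the Airy line ensemble, Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023).

\bibitem[DOV]{DOV} D.~Dauvergne, J.~Ortmann, B.~Vir\'ag, The directed landscape, Acta Math. 229 (2022).

\bibitem[DZ]{DZ} D.~Dauvergne, L.~Zhang, Disjoint optimizers and the directed landscape, Mem. Amer. Math. Soc. (2024).

\bibitem[DM]{DM} E.~Duse, A.~Metcalfe, Universal edge fluctuations of discrete interlaced particle systems, Ann. Math. Blaise Pascal 25 (2018).

\bibitem[F]{F} W.~Fulton, Young Tableaux, Cambridge University Press, 1997.

\bibitem[JP]{JP} H.~C.~Ji, J.~Park, Tracy--Widom limit for free sum of random matrices, Ann. Probab. 53 (2025).

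\bibitem[J]{J} K.~Johansson, Shape fluctuations and random matrices, Comm. Math. Phys. 209 (2000).

\bibitem[N]{N} H.~Narayanan, Limit of the octahedron recurrence with GUE boundary data, arXiv:2610.09121.

\bibitem[NST]{NST} H.~Narayanan, S.~Sheffield, T.~Tao, Sums of GUE matrices and concentration of hives from correlation decay of eigengaps, Probab. Theory Related Fields 190 (2024).

\bibitem[NY]{NY} M.~Noumi, Y.~Yamada, Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions, Adv. Stud. Pure Math. 40 (2004).

\bibitem[P]{P} L.~Petrov, Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes, Probab. Theory Related Fields 160 (2014).

\bibitem[PS]{PS} M.~Pr\"ahofer, H.~Spohn, Scale invariance of the PNG droplet and the Airy process, J. Stat. Phys. 108 (2002).

\end{thebibliography}

\end{document}
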